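\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{dfn}[equation]{Definition}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\p{\mathfrak{p}}
\def\fa{\mathfrak{a}}
\def\fl{\mathfrak{l}}
\def\m{\mathfrak{m}}
\def\gl{\mathfrak{gl}}
\def\fsl{\mathfrak{sl}}
\def\cC{\mathcal{C}}
\def\cV{\mathcal{V}}
\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\e{\varepsilon}
\def\l{\lambda}
\def\w{\omega}
\def\z{\zeta}
\def\vp{\varphi}
\def\GL{\mathrm{GL}}
\def\End{\mathrm{End}}
\def\Ad{\mathrm{Ad}}
\def\Seg{\mathrm{Seg}}
\begin{document}
\title{The order of rigidity of a rational homogeneous variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the order of projective rigidity of every homogeneously embedded
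rational homogeneous variety. With an explicit list of exceptions, it is the
length of the osculating sequence.
\end{abstract}
\maketitle

How many derivatives at a general point does it take to recognize a rational
homogeneous variety $X=G/P\subset\P V$? Theorem \ref{thm:main} answers this
question for all $G$, $P$ and $V$. Let $f$ be the smallest order at which the
osculating space of $X$ fills $V$. Then the answer is $f$, except for an
explicit list of varieties that need $f+1$ derivatives, and for some products
with a rational normal curve as a factor.

Monge's theorem on conics, Fubini's theorem on quadrics and Robles's theorem on
the adjoint variety of $\mathrm{SL}_{m+1}\C$ all concern members of the
exceptional list. Beyond the Hermitian symmetric spaces and the adjoint
varieties, the best general result has been the upper bound of Landsberg and
Robles, which is usually far from sharp: for $E_8/P_4$ it is $60$, and the
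correct order is $14$. We also show (Theorem \ref{thm:nondeg}) that far fewer
derivatives suffice to recognize $X$ among varieties that span $\P V$. Seven are
enough for $E_8/P_4$, and three are enough for the non-symmetric symplectic and
orthogonal Grassmannians of every rank.

The proof uses moving frames. The new step is to restrict the Maurer--Cartan
form to the rational curves that the root subgroups sweep out in $X$. This
recovers the filtration of the tangent bundle from a jet of low order, and it
produces rational curves on the unknown variety. These curves determine the
symbol of the embedding and kill the remaining obstructions, which lie in Lie
algebra cohomology. The contents are as follows.
\begin{itemize}
\item[\S\ref{sec:prelim}] Notation, the osculating sequence, and the cohomology
that we need.
\item[\S\ref{sec:rigidity}] The definition of rigidity, and earlier results.
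\item[\S\ref{sec:order}] The main theorems, and the examples that give the
lower bounds.
\item[\S\ref{sec:frames}] The Maurer--Cartan form of a frame of order $k$.
\item[\S\ref{sec:proof}] The proof of the upper bounds.
\item[\S\ref{sec:conclusions}] An open question.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We work over $\C$. Let $G$ be a connected semisimple group. The simple roots
$\a_i$ and fundamental weights $\pi_i$ are numbered as in \cite{Bou}, and
$\theta$ is the highest root of a simple factor. In a simply laced factor every
root counts as long. Let $V$ be irreducible, with highest weight
$\l=\sum\l_i\pi_i$ and highest weight vector $v$. Put $o=[v]$,
$X=G\cdot o=G/P$ and $I=\{i:\l_i>0\}$. Then $X$ is the Segre product of its
{\it factors}, one for each simple factor of $G$.

We assume that $X\ne\P V$, and that $\g$ is the Lie algebra of
$\mathrm{Aut}\,X$. The second assumption is no restriction on $X$. By
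\cite{Dem} it means that each simple factor meets $I$, and that the marked
diagrams $(B_n,\{n\})$ and $(C_n,\{1\})$, $n\ge2$, and $(G_2,\{1\})$ do not
occur.

Define the grading element $E$ by $\a_i(E)=1$ for $i\in I$ and $\a_i(E)=0$
otherwise. It grades $\g$, $\gl(V)$ and $V=V_0\oplus V_{-1}\oplus\cdots$, where
$V_0=\C v$; and $\p=\g_{\ge0}$. Put $\hat\g=\g\oplus\C\,\mathrm{Id}$, and let
$\g^\perp$ be its invariant complement in $\gl(V)$. A root $\b$ has
{\it degree} $|\b|=\b(E)$ and {\it level} $\langle\l,\b^\vee\rangle$. Let
$\Phi$ be the set of roots of positive degree, and let $e_\b$, $Z_\b$ be root
vectors of weights $\b$, $-\b$. We identify $T=T_oX=\g/\p$ with
$\g_-=\langle Z_\b:\b\in\Phi\rangle$. The largest degree is the {\it depth};
it is one exactly when $X$ is Hermitian symmetric. Set
\[
 h=\max\{\langle\l,\b^\vee\rangle:\b\ \text{long}\},
\]
so that $h=\langle\l,\theta^\vee\rangle$ when $G$ is simple.

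The irreducible $G_0$-summands of $\g_-$ are obtained by fixing the
coefficients of the $\a_i$, $i\in I$. Call a summand {\it short} if it contains
no long root vector. For simple $G$ the summand of maximal degree is unique,
contains $Z_\theta$, and generates $T$ under the action of $\g_1$. Finally, let
$\cC_i=G_0\cdot Z_{\a_i}\subset\g_{-1}$. The standard presentation of $V$ as a
quotient of a generalized Verma module reads
\begin{equation}\label{eqn:pres}
 V\simeq U(\g_-)\big/\textstyle\sum_{i\in I}\sum_{Z\in\cC_i}
 U(\g_-)\,Z^{\l_i+1}.
\end{equation}

\subsection{The osculating sequence}
Let $N=\exp\g_-$, let $x:N\to V$ be the map $x(n)=nv$, and let $\m$ be the
ideal of functions vanishing at the identity. We regard $\ell\in V^*$ as the
function $\ell\circ x$. The leading Taylor terms of these functions span the
system $F=\bigoplus F_j\subset S^\bullet T^*$ of fundamental forms. The $j$-th
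osculating space at $o$ is $U_j(\g_-)v$, and $f$ is the least $j$ for which
this is $V$. Equivalently, $f$ is the largest $j$ with $F_j\ne0$.

The number $f$ is additive: $f=\sum\l_if_i$ \cite{CF}. The $f_i$ are computed
in \cite{BBDF}. We need that $f=2$ for quadrics and adjoint varieties, and the
following values:
\[
\begin{array}{l}
 A_n:\ f_i=\min(i,n+1-i);\qquad
 B_n:\ f_i=2\lceil i/2\rceil\ (i<n),\ \ f_n=\lceil n/2\rceil;\\[2pt]
 C_n:\ f_i=i;\qquad F_4:\ (2,6,4,2);\qquad G_2:\ (2,2).
\end{array}
\]

\begin{lem}\label{lem:fh}
Let $G$ be simple.
\begin{itemize}
\item[(a)] We have $f\ge h$. If $f=h$, then $X$ is a projective space, or
$(G,\l)=(A_n,a\pi_1+b\pi_n)$ with $a,b\ge1$, or $\l=d\theta$ and $G$ is not of
type $A$ or $C$. In the last two cases the depth is two and there is no short
summand.
\item[(b)] If there is a short summand, then $f\ge h+2$, except that $f=h+1$ for
\begin{gather}
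 (C_n,\,d\pi_1+\pi_2)\ \text{ with } n\ge3,\ d\ge0,\qquad (F_4,\,\pi_4),
 \label{eqn:list1}\\
\begin{gathered}
 (B_3,\,d\pi_2+\pi_3),\quad (B_4,\,d\pi_2+\pi_4),\quad (F_4,\,d\pi_1+\pi_4),\\
 (G_2,\,\pi_1+d\pi_2),\quad (C_2,\,d\pi_1+\pi_2),\quad\text{with } d\ge1 .
\end{gathered}\label{eqn:list2}
\end{gather}
\item[(c)] A long root of non-maximal degree has level at most $h-1$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The weight $\l-w_0\l$ is a sum of at most $f$ positive roots, and it pairs
with $\theta^\vee$ to give $2h$. Each root contributes at most $2$, and only
$\theta$ contributes $2$. So $f\ge h$, and equality forces $\l-w_0\l=h\theta$.
Then $\l$ is supported on the nodes that are not orthogonal to $\theta$.

(b) Short summands occur only for $B_n$ with $n\ge3$ and $n\in I$, for $C_n$
with $I\ne\{n\}$, for $F_4$ with $I\ne\{1\}$, and for $G_2$ with $I=\{1,2\}$.
The numbers $f_i-\langle\pi_i,\theta^\vee\rangle$ are, respectively,
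$(1,0,\ge2,\dots,\ge2,\lceil n/2\rceil-1)$, $(0,1,\dots,n-1)$, $(0,3,2,1)$ and
$(1,0)$.

(c) For such a root $\b$, the difference $\theta-\b$ involves some $\a_i$ with
$i\in I$.
\end{proof}

\subsection{Lie algebra cohomology}
We use Kostant's theorem \cite{K61} in the following form. Each
$G_0$-lowest weight vector of $H^1(\g_-,\g^\perp)$ is represented by a lowest
weight cocycle $c$ with
\begin{equation}\label{eqn:kostant}
 c(Z_{\a_i})=A,\qquad c(Z_\b)=0\quad(\b\ne\a_i).
\end{equation}
Here $i\in I$, and $A\neq0$ has weight $-s_i\mu$ and lies in an irreducible
submodule of $\g^\perp$ with lowest weight $-\mu$. The degree of $c$ is
$d=1+\mu_i-\mu(E)$. For simple $G$, the list of varieties in part (b) of the
next lemma appears in \cite{DMM}.

\begin{lem}\label{lem:coh}
Let $c$ be as in \eqref{eqn:kostant}, and put $Z=Z_{\a_i}$ and $r=\l_i$.
\begin{itemize}
\item[(a)] $\sum_{a+b=r}Z^aAZ^bv\ne0$.
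\item[(b)] Suppose that $d\ge1$ and that the factor containing $i$ is not
$\P^1$. Then $d=1$, and this factor is a projective space, a quadric or
$(A_n,\{1,n\})$. The weight $-s_i\mu$ is neither zero nor a root. In the case
of a projective space it is not of the form $\a_i-\nu$, $\nu\in\Phi$, either.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $W\in\g_-$ act on $V[\epsilon]/(\epsilon^2)$ by $W+\epsilon c(W)$.
This is a module structure. For $u\in U(\g_-)$ write the image of $v$ as
$uv+\epsilon\,C(u)$. The map $C$ vanishes on the relations \eqref{eqn:pres}
with index different from $i$. The relations with index $i$ span an irreducible
$G_0$-module with highest weight vector $Z^{r+1}$. On this module $C$ commutes
with the negative root vectors of $\g_0$, because $c$ is a lowest weight
vector. The sum in (a) is $C(Z^{r+1})$. If it were zero, then $C$ would vanish
on all the relations. By \eqref{eqn:pres} we would have $C(u)=Buv$ for some
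$B\in\gl(V)$, and then $c(W)=[B,W]$. But $c$ is not a coboundary.

(b) By Schur's lemma $\mu\ne0$, so $0<\mu(E)\le\mu_i$, and hence
$\pi_i(E)\le1$. The tables of \cite{Bou} leave two possibilities.

In the first, $\pi_i(E)=1$ and the factor is a quadric or $(A_n,\{1,n\})$. Then
$\mu=\mu_i\pi_i$ and $d=1$. This weight is a root only when $\mu=\pi_1$ in type
$B$. That module does not occur in $\End V$, since
$V_{r\pi_1}\otimes V_{\pi_1}$ does not contain $V_{r\pi_1}$.

In the second, the factor is $\P^n$. As
$\End S^r\C^{n+1}=\bigoplus_{j\le r}V_{j\theta}$, the weight $\mu$ restricts to
$j\theta$ on this factor, and $j\theta(E)=j=\mu_i$. Therefore $\mu=j\theta$ and
$d=1$. The module with $j=1$ lies in $\g$, so $j\ge2$. Thus $-s_i\mu$ is $j$
times a root of this factor, which is not of the form $\a_i-\nu$.
\end{proof}

\section{Griffiths--Harris rigidity}\label{sec:rigidity}

Two submanifolds have {\it contact of order $k$} at a common point if, written
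as graphs over the tangent space, they have the same $k$-jet there. The Taylor
coefficients of such a graph are the coefficients of the Fubini forms. So the
following is the definition of \cite{R,LR13}.

\begin{dfn}
An irreducible variety $Y\subset\P V$ agrees with $X$ to order $k$ if, for a
general point $y\in Y$, there is $g\in\GL(V)$ such that $go=y$ and $g^{-1}Y$
has contact of order $k$ with $X$ at $o$. If every such $Y$ is projectively
equivalent to $X$, then $X$ is rigid to order $k$. The least such $k$ is the
order of rigidity $\rho(X)$.
\end{dfn}

\subsection{Previous rigidity results}

\subsubsection{Hermitian symmetric spaces}
The conic is rigid to order five (Monge), and the higher dimensional quadrics
to order three \cite{F18}. Landsberg \cite{L99,L06} proved second order
rigidity for $\Seg(\P^2\times\P^2)$, as conjectured in \cite{GH79}, and for the
minimally embedded irreducible spaces of rank two other than quadrics. Hwang
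and Yamaguchi \cite{HY03}, using Se-ashi's theory \cite{S88}, proved that the
irreducible spaces other than projective spaces and quadrics are rigid to order
$f$. Landsberg and Robles \cite{LR12} obtained the bounds $d+1$ for
$v_d(\P^n)$ and $2d+1$ for $v_d(Q^n)$, $n\ge2$. They also showed that
$\Seg(\P^1\times\P^n)$ is rigid to order three but not two.

\subsubsection{Adjoint varieties}
These are not rigid to order two \cite{LM02}. Apart from the conic they are
rigid to order three, by \cite{R} in type $A$ and by \cite{LR12} in general.

\subsubsection{The general case}
Put $q=(\l-w_0\l)(E)$. By \cite{LR13}, $\rho(X)\le q+1$ provided that no factor
is of type $A$ with an end node marked; and $\rho(X)\le q$ if, in addition, no
factor is a quadric. Doubrov, Machida and Morimoto \cite{DMM} developed the
equivalence problem for embeddings of a filtered manifold whose weighted
osculating sequence has constant symbol, and showed that it is governed by
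$H^1(\g_-,\g^\perp)$ in positive degree. In their setting the filtration and
the symbol are given. Here they must be extracted from an ordinary jet.

\section{The order of rigidity}\label{sec:order}

\begin{thm}\label{thm:main}
Let $X\subsetneq\P V$ be a homogeneously embedded rational homogeneous variety,
with osculating sequence of length $f$. Then $\rho(X)=f$, with the following
exceptions.
\begin{itemize}
\item[(a)] $\rho(X)=f+1$ when $X$ is one of
\begin{itemize}
\item[$\circ$] $v_d(\P^n)$ with $n,d\ge2$, a quadric hypersurface of dimension
at least two, or $\Seg(\P^1\times\P^n)$;
\item[$\circ$] an adjoint variety of dimension greater than one, or
$F_4/P_4\subset\P^{25}$;
\item[$\circ$] $(A_n,\,d\pi_1+\pi_n)$ or $(A_n,\,\pi_1+d\pi_n)$, with $n\ge2$
and $d\ge1$;
\item[$\circ$] $(C_n,\,d\pi_1+\pi_2)$, with $n\ge3$ and $d\ge0$.
\end{itemize}
\item[(b)] If $X$ has a factor $v_a(\P^1)$ with $a\ge2$, and $a$ is the largest
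such degree, then $\rho(X)=\max(f,a+3)$.
\end{itemize}
\end{thm}

The lower bound $\rho(X)\ge f$ comes from linear projections of $X$. If these
are excluded, then an order much smaller than $f$ usually suffices. Call $Y$
{\it nondegenerate} if it spans $\P V$.

\begin{thm}\label{thm:nondeg}
Suppose that $X$ has no factor $v_a(\P^1)$ with $a\ge2$. Every nondegenerate
variety that agrees with $X$ to order $h+2$ is projectively equivalent to $X$.
If $G$ is simple, $X$ is not Hermitian symmetric and $\g_-$ has no short
summand, then order $h+1$ suffices.
\end{thm}

\noindent{\it Remark.} For the non-symmetric symplectic and orthogonal
Grassmannians in their Pl\"ucker embeddings, Theorem \ref{thm:nondeg} gives
order three. This is sharp, by \S\ref{sec:euler}. For Hermitian symmetric
spaces, compare the variant of the Hwang--Yamaguchi theorem in \cite{Lima}.
\medskip

In the rest of this section we prove the lower bounds of Theorem
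\ref{thm:main}. A space $U$ of functions near the origin, with
$\dim U=\dim V$, defines a map to $\P V$ up to projective equivalence. If
$U+\m^{k+1}=V^*+\m^{k+1}$, then the image has contact of order $k$ with a
translate of $X$.

\subsection{Projections}
Project $V$ linearly onto the osculating space of order $f-1$ at $o$. At each
point of $X$ near $o$ the projection is injective on the osculating space of
order $f-1$, so it coincides there with an element of $\GL(V)$. The image of
$X$ is thus a degenerate variety that agrees with $X$ to order $f-1$. Hence
$\rho(X)\ge f$.

\subsection{Abelian degenerations}\label{sec:euler}
The space $F$ is closed under differentiation. It defines a nondegenerate
variety $X^a\subset\P V$, on an open subset of which the translations act
transitively \cite{LM02,Fe,FH}. The dilations fix the origin and act by scalars
on its tangent space. A one-parameter subgroup of $P$ can act in this way on
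$T$ only if the depth is one. So if $X$ is not Hermitian symmetric, and if
$V^*+\m^{k+1}=F+\m^{k+1}$ in some coordinates, then $X$ is not rigid to order
$k$. This equality always holds for $k=2$. That settles $F_4/P_4$ and the
adjoint varieties not of type $C$.

For $(A_n,d\pi_1+\pi_n)$ there are coordinates $p,q\in\C^{n-1}$ and $z$ in
which $V^*$ is spanned by the functions $Q$, $Qq_j$ and $Q(z+p\cdot q)$, where
$Q$ is a monomial in $(p,z)$ of degree at most $d$. The term $Q\,p\cdot q$ is a
sum of functions of the second kind if $\deg Q<d$, and lies in $\m^{d+2}$
otherwise. So the equality holds for $k=d+1=f$. The case $\pi_1+d\pi_n$ is
dual.

\subsection{Degenerating a symplectic form}
Let $(G,\l)=(C_n,d\pi_1+\pi_2)$ with $n\ge3$, so that $f=d+2$. Let $\Omega'$ be
a symplectic form on $\C^{2n-4}$, and let $\Omega_\epsilon$ be the sum of the
standard form on $\C^4$ and $\epsilon\Omega'$. The $\Omega_\epsilon$-isotropic
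flags $\langle p\rangle\subset\langle p,q\rangle$ have the chart
\begin{equation}\label{eqn:chart}
 p=(1,t,p',u,z),\qquad q=(0,1,q',s,\,u-ts-\epsilon\Omega'(p',q')).
\end{equation}
(If $d=0$, put $t=0$ and retain only the plane.) Let $U_\epsilon$ be spanned by
the functions $Q\cdot(p_aq_b-p_bq_a)$, where $Q$ is a monomial of degree at most
$d$ in $(t,p',u,z)$. Then $U_1=V^*$.

The parameter enters only through terms $\epsilon\,Qp_a\,\Omega'(p',q')$, and
$\Omega'(p',q')$ is a combination of minors. Such a term is a combination of
generators that do not involve $\epsilon$, unless $\deg Qp_a=d+1$, in which
case it lies in $\m^{d+3}$. Therefore $U_0+\m^{d+3}=V^*+\m^{d+3}$. This gives
$\dim U_0\ge\dim V$, and the opposite inequality holds by semicontinuity.

The stabilizer of $\Omega_0$ acts on the variety $Y$ defined by $U_0$ with
finite kernel, and the orbit of the origin is open. So $Y$ agrees with $X$ to
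order $f$. This stabilizer has dimension $4n^2-8n+10>2n^2+n$, so $Y$ is not
equivalent to $X$.

\subsection{The Hermitian symmetric exceptions}
A general projection of $v_{d+1}(\P^n)$ to $\P V$ agrees with $v_d(\P^n)$ to
order $d$, and has a different degree. A smooth cubic hypersurface agrees with
the quadric to order two. Let $w(t)$ be an algebraic function that defines a
curve of positive genus. The functions $1,t,y_j,y_jw(t)$, $1\le j\le n$, define
an irrational variety with the second fundamental form of
$\Seg(\P^1\times\P^n)$.

Finally, every nondegenerate curve in $\P^a$ agrees with $v_a(\P^1)$ to order
$a+2$. Indeed, at a general point it is given by functions $t^l+O(t^{a+1})$,
$0\le l\le a$. Replacing $t$ by $t+\kappa't^{j+1}$ and multiplying by
$1+\kappa t^j$ changes $t^l$ by $(\kappa+l\kappa')t^{l+j}$ and higher terms.
For $j=1,2,\dots$ in turn, use $\kappa$ and $\kappa'$ to remove the term
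$t^{l+j}$ from the $l$-th function for the (at most two) values of $l$ with
$l+j\in\{a+1,a+2\}$. Terms of degree at most $a$ are removed by a change of
basis. Replacing a factor $v_a(\P^1)$ of $X$ by a curve of positive genus now
shows that $\rho(X)\ge a+3$.

\section{Frames of order $k$}\label{sec:frames}

Let $Y$ agree with $X$ to order $k\ge2$. Replace $Y$ by a small open subset of
its smooth locus; we will shrink it further without comment. The $k$-jets of
$Y$ lie in a single $\GL(V)$-orbit. So there is a holomorphic map
$g:Y\to\GL(V)$ such that $g(y)o=y$ and $g(y)^{-1}Y$ has contact of order $k$
with $X$ at $o$. Put $\hat y=gv$ and $\w=g^{-1}dg$. For vector fields
$\z,\z'$ on $Y$ the Maurer--Cartan equation is
\begin{equation}\label{eqn:MC}
 \w([\z,\z'])=\z\,\w(\z')-\z'\,\w(\z)+[\w(\z),\w(\z')].
\end{equation}

\subsection{The Maurer--Cartan form}
A first order differential operator on $N$ has the form $D=a+\xi$, where $a$ is
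a function and $\xi$ is a map to $\g_-$. It acts by
$Dx(n)=n\,(a(n)+\xi(n))\,v$. Define
\[
 \fa=\{A\in\gl(V):Ax\equiv Dx \bmod \m^k\ \text{for some } D\},\qquad
 \fa^0=\{A\in\fa:Av\in\C v\}.
\]
Thus $\fa$ consists of the linear vector fields that are tangent to $X$ to
order $k-1$ at $o$. Both spaces are $P$-modules, $\hat\g\subset\fa$, and
$\fa=\g_-\oplus\fa^0$. If $A\in\fa^0$, then $\xi$ vanishes at the identity. Its
linear part $\vp_A\in\End T$ is characterized by
\[
 [A,Z]v\equiv(\vp_AZ)v\bmod\C v .
\]
For $A\in\p$ this is the adjoint action on $T$. The $\vp_A$ form a
$P$-submodule $\fl\subset\End T$. In particular $\fl$ is graded, and is spanned
by weight vectors.

Write the cone over $g(y)^{-1}Y$ as a graph over $\C v\oplus\g_-v$. This gives
a parametrization $x_y:N\to V$ with $x_y\equiv x \bmod \m^{k+1}$. Since
$g(y)x_y(n)$ stays in the cone over $Y$, differentiation in $y$ yields
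\begin{equation}\label{eqn:var}
 \w(\z)\,x_y+\z x_y=D\,x_y
\end{equation}
for some first order operator $D$. Reducing modulo $\m^k$, we see that $\w$
takes values in $\fa$. Hence each $Z\in\g_-$ determines a vector field $\z_Z$
on $Y$ by
\[
 \w(\z_Z)=Z+\eta(Z),\qquad \eta(Z)\in\fa^0 .
\]
Write $\vp_Z$ for $\vp_{\eta(Z)}$; it is a function on $Y$ with values in
$\fl$. Applying \eqref{eqn:MC} to $v$ gives
\begin{equation}\label{eqn:bracket}
 [\z_Z,\z_W]=\z_{[Z,W]+\vp_ZW-\vp_WZ}.
\end{equation}

\subsection{Restriction to root curves}
Let $\b\in\Phi$ have level $r$, and put $Z=Z_\b$. The map
$\gamma(t)=\exp(tZ)v$ is a polynomial of degree $r$. It spans the space
$V_Z=\langle v,Zv,\dots,Z^rv\rangle$. For $A\in\fa^0$ we have
\begin{equation}\label{eqn:curve}
 A\gamma(t)\equiv\exp(tZ)\,(a(t)+\xi(t))\,v \bmod t^k,\qquad
 \xi(t)=t\,\vp_AZ+O(t^2).
\end{equation}
If $A$ is a weight vector of weight $\kappa$, then the coefficients of $t^j$ in
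$a$ and $\xi$ have weight $\kappa-j\b$. The left side of \eqref{eqn:curve} has
degree at most $r$. So when $k\ge r+2$, the coefficient of $t^{r+1}$ on the
right vanishes. The next two lemmas exploit this.

\begin{lem}\label{lem:string}
Suppose that $k\ge r+2$. If $\vp\in\fl$ is a weight vector and
$\vp Z_\b=Z_\nu$ with $\nu\ne\b$, then the $\b$-string through $\nu$ is not
contained in $\Phi$.
\end{lem}

\begin{proof}
Suppose that it is, and let $S\subset\g_-$ be the span of the corresponding
root vectors. We claim that the action $S\otimes V_Z\to V$ is injective. Let
$\nu_0$ be the first root of the string. Then $\nu_0$ and $\b$ are the simple
roots of a semisimple subalgebra of rank two. Under this subalgebra $v$
generates an irreducible module, defined by the relations $Z^{r+1}v=0$ and
$Z_{\nu_0}^{\,j}v=0$ for some $j\ge2$. The second relation does not affect the
part of degree one in $\nu_0$. By the Poincar\'e--Birkhoff--Witt theorem, that
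part is $S\otimes V_Z$.

Write $\vp=\vp_A$ with $A$ a weight vector. Then $a(t)=0$, and $\xi(t)$ takes
values in $S$. So does $\Ad(\exp tZ)\,\xi(t)=\sum_{j\ge1}t^jW_j$, and
$W_1=Z_\nu$. The coefficient of $t^{r+1}$ in \eqref{eqn:curve} is
\[
 \sum_{j=1}^{r+1}\frac{W_j\,Z^{r+1-j}v}{(r+1-j)!}=0 .
\]
By the claim $W_1=0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:span}
Let $\b=\a_i$ with $i\in I$, and suppose that $k\ge r+2$. If $A\in\fa^0$ and
$\vp_AZ\in\C Z$, then $AV_Z\subset V_Z$. If moreover $k\ge r+3$ or $r=1$, then
$A$ acts on $V_Z$ as an element of $\C\oplus\fsl_2$, where
$\fsl_2$ is generated by $Z$ and $e_\b$.
\end{lem}

\begin{proof}
We may assume that $A$ is a weight vector.

Suppose first that its weight is not in $\Z\a_i$. We show that $AV_Z=0$. Here
$a(t)=0$ and $\vp_AZ=0$, so it suffices to prove that
$\xi(t)\equiv0\bmod t^{r+2}$. If not, then $\xi(t)=t^jW+\cdots$, where
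$2\le j\le r+1$ and $W$ is a root vector not proportional to $Z$. Put
$l=r+1-j\le r-1$. The weight $\l'=\l-l\pi_i$ is dominant, and its support is
still $I$. So its highest weight vector $v'$ satisfies $Wv'\ne0$. Choose a
weight vector $\psi'\in V_{\l'}^*$ with $\psi'(Wv')=1$. As a function on $N$ it
vanishes on the curve $\exp tZ$. Choose $\psi_i\in V_{\pi_i}^*$ with
$\psi_i(\exp tZ)=t$. The product $\psi=\psi_i^{\,l}\psi'$ belongs to $V^*$,
because $V$ is the Cartan component of $V_{\pi_i}^{\otimes l}\otimes V_{\l'}$.
Along the curve,
\[
 D\psi=t^l\,D\psi'=t^{r+1}+O(t^{r+2}).
\]
This contradicts \eqref{eqn:curve}.

Now let $A$ have weight $j\a_i$. The weight spaces of $V$ with weights in
$\l+\Z\a_i$ add up to $V_Z$, so $AV_Z\subset V_Z$. Equation \eqref{eqn:curve}
becomes
\[
 A\gamma\equiv(\kappa t^j+\kappa't^{j+1}\partial_t)\gamma \bmod t^k
\]
with $j\ge0$, unless $AV_Z=0$. Hence $\kappa+l\kappa'=0$ whenever $0\le l\le r$
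and $r<l+j<k$. If $j=0$, then $A$ acts as a combination of the identity and the
coroot. If $j=1$, then $\kappa=-r\kappa'$ and $A$ acts as a multiple of $e_\b$.
If $2\le j\le r$ and $k\ge r+3$, then two values of $l$ occur, and
$\kappa=\kappa'=0$. If $j>r$, then $AV_Z=0$ for reasons of weight.
\end{proof}

\section{The proof of Theorems \ref{thm:main} and \ref{thm:nondeg}}
\label{sec:proof}

Both theorems follow from the next one.

\begin{thm}\label{thm:tech}
Let $Y$ be nondegenerate and agree with $X$ to order $k$. Assume that
$k\ge a+3$ for each factor $v_a(\P^1)$ with $a\ge2$, and that one of the
following holds.
\begin{itemize}
\item[(i)] $X$ is Hermitian symmetric, $k\ge\l_i+1$ for all $i\in I$, and
$k\ge\l_i+2$ when the factor containing $i$ is isomorphic to $\P^1$ or to a
quadric.
\item[(ii)] $k\ge h+2$.
\item[(iii)] The depth is at least two, there is no short summand, and every
long root in $\Phi$ of non-maximal degree has level at most $k-2$.
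\item[(iv)] $k=h+1$, and $(G,\l)$ is in the list \eqref{eqn:list2}.
\end{itemize}
Then $Y$ is projectively equivalent to $X$.
\end{thm}

In cases (ii)--(iv) we have $k\ge\l_i+2$ for all $i\in I$. (In case (iii) these
$\a_i$ are long, and in case (iv) $\l_i\le h-1$.) The proof has three stages.
\begin{itemize}
\item In \S\ref{sec:filt} we show that $Y$ is a filtered manifold modeled on
$\g_-$.
\item In \S\ref{sec:symbol} we construct rational curves on $Y$, and use them
to identify the weighted osculating sequence of $Y$ with $V$.
\item In \S\ref{sec:obstr} the same curves show that the cohomological
obstructions vanish.
\end{itemize}
The two theorems are deduced in \S\ref{sec:end}.

\subsection{The filtration}\label{sec:filt}

\begin{prop}\label{prop:filt}
If $Z\in\g_{-j}$, then every component of $\vp_Z$ has degree greater than $-j$.
\end{prop}

There is nothing to prove in case (i). In the other cases we show that $\fl$
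has no element of negative degree, except for $C_2$ in case (iv), which is
treated in \S\ref{sec:C2}.

\subsubsection{Long roots}
Call a long root $\b\in\Phi$ {\it admissible} if its level is at most $k-2$.
In case (ii) all long roots in $\Phi$ are admissible. In cases (iii) and (iv)
all those of non-maximal degree are, by Lemma \ref{lem:fh}(c).

If $\b$ is long, then the $\b$-string through a root $\nu\ne\pm\b$ has at most
two elements. So in Lemma \ref{lem:string}, $\nu-\b$ must be a root outside
$\Phi$, and then $Z_\nu\in[\p,Z_\b]$. (All brackets are taken in $T$.) Since
$\fl$ is a $P$-module,
\begin{equation}\label{eqn:tangent}
 \vp W\in[\p,W]\qquad\text{for all }\vp\in\fl,\ W\in P\cdot Z_\b,\
 \b\text{ admissible.}
\end{equation}
Let $\vp$ have negative degree. Taking $W\in G_0\cdot Z_\b$ and comparing
degrees, we get $\vp W=0$. Also $\vp$ kills the summands of maximal degree.
So {\it $\vp$ kills every summand that is not short}. This settles case (iii).

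In case (ii), $\fl$ preserves the tangent space to each factor, which is the
span of $P\cdot Z_\theta$. We may therefore work in one simple factor, and this
factor has a short summand. Suppose that $\fl$ has negative elements, and let
$\vp\ne0$ have the largest negative degree. If this degree were less than $-1$,
then $\vp$ would commute with $\g_1$. As $\vp$ kills the summand of maximal
degree, it would be zero. It remains to prove that $\fl_{-1}=0$.

\subsubsection{Types $B_n$, $n\ge3$, and $F_4$}
Give the short roots length one. Let $\vp\in\fl_{-1}$ be a weight vector with
$\vp Z_\b=Z_\nu\ne0$. Then $Z_\b$ lies in a short summand, and $|\nu|=|\b|+1$.
Let $\pm\d_1,\dots,\pm\d_l$ be the short roots orthogonal to $\b$; here $l=n-1$
for $B_n$ and $l=3$ for $F_4$. Together with $\b$ the $\d_j$ form an
orthonormal basis, and the $\b\pm\d_j$ are long roots. Since the summand is
short, $|\d_j|\ne0$, and we choose signs so that $|\d_j|>0$.

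Call $\d_j$ {\it good} if $\b+\d_j$ is admissible. In case (ii) every $\d_j$ is
good. In case (iv) the depth is $4$, and the degrees of $\b,\d_1,\dots,\d_l$
are a permutation of $(2,2,1)$ or $(2,2,1,1)$. Hence, in both cases:
\begin{itemize}
\item[$(*)$] a $\d_j$ of degree one is good; and either all $\d_j$ are good, or
$|\b|=2$ and some $\d_j$ has degree one.
\end{itemize}

Let $\d$ be good. The vector $\exp(te_\d)Z_{\b+\d}$ is a combination of
$Z_{\b+\d}$, $Z_\b$ and $Z_{\b-\d}$, so $\vp$ maps it to a nonzero multiple of
$tZ_\nu$. By \eqref{eqn:tangent}, $\exp(-te_\d)Z_\nu\in[\p,Z_{\b+\d}]$ for all
$t\neq0$. Therefore
\begin{equation}\label{eqn:three}
 Z_\nu,\ \ e_\d Z_\nu,\ \ e_\d^2Z_\nu\ \in\ [\p,Z_{\b+\d}]\ \subset\
 \langle Z_\kappa:(\kappa,\b+\d)\ge1\rangle .
\end{equation}

Suppose that $(\nu,\b)<1$. For each good $\d$ we then have $(\nu,\b+\d)=1$, and
so $(\nu,\d)=1-(\nu,\b)>0$. Thus $\nu-\d$ is a root or zero, and it is
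orthogonal to $\b+\d$. By \eqref{eqn:three}, $e_\d Z_\nu$ vanishes in $T$; that
is, $|\d|\ge|\nu|\ge2$. By $(*)$ all the $\d_j$ are good. So
$\nu=(1-b)\b+b\sum\d_j$, where $b=1$, or $b=\frac12$ and $l=3$. This gives
$|\nu|\ge lb\,|\nu|>|\nu|$, which is absurd.

Hence $(\nu,\b)=1$. That is, $\nu=\b+\e$, where $\e$ is one of the $\d_j$ and
$|\e|=1$. By \eqref{eqn:three} with $\d=\e$, the vector $Z_{\b-\e}$ vanishes in
$T$, so $|\b|=1$. We have shown that $\fl_{-1}$ kills $\g_{\le-2}$, and maps
$\g_{-1}$ into the span of the long root vectors.

Suppose that some $\d=\d_j$ has degree at least two. Then $\d+\e$ is an
admissible long root, and $\d-\b$ is a root of positive degree. The vector
\[
 W=\exp(te_\e)\exp(e_{\d-\b})\,Z_{\d+\e}
\]
is a combination of $Z_{\d\pm\e}$, $Z_{\b\pm\e}$, $Z_\d$ and $Z_\b$. So $\vp W$
is a nonzero multiple of $tZ_\nu$. By \eqref{eqn:tangent}, the space
$[\p,Z_{\d+\e}]$ contains $\exp(-e_{\d-\b})\exp(-te_\e)Z_\nu$. The coefficient
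of $Z_\b$ in this vector is nonzero, and yet $(\b,\d+\e)=0$. This is a
contradiction.

So $\b$ and all the $\d_j$ have degree one. In type $B_n$ this means that
$I=\{n\}$, which is excluded. In type $F_4$ the depth is then two, so $\g_{-2}$
is irreducible. It contains the vector of the short root
$\frac12(\b+\d_1+\d_2+\d_3)$. But the images of the elements of $\fl_{-1}$ span
a nonzero $G_0$-submodule of $\g_{-2}$ that contains no short root vector. This
contradiction shows that $\fl_{-1}=0$.

\subsubsection{Type $C_n$, case (ii)}
Identify $\g$ with $S^2\C^{2n}$. Let $u_b$, $b=\pm1,\dots,\pm n$, be the
standard coordinates on $\C^{2n}$, with weights $\e_b=-\e_{-b}$ and degrees
$|b|=\e_b(E)$. Then $T^*$ is spanned by the monomials $u_bu_c$ with
$|b|+|c|>0$. Since $I\ne\{1\}$, we have $|1|\ge|2|>0$.

The orbit $P\cdot Z_\theta$ is dense in the image of the squaring map
$\C^{2n}\to T$. This map depends only on the $u_b$ with $|b|>-|1|$, and is
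generically finite in those variables. By \eqref{eqn:tangent}, an element
$\vp\in\fl_{-1}$ therefore lifts to a rational vector field $\partial$ in those
variables, which preserves $T^*$ and lowers degrees by one.

We claim that $\partial$ is linear. As $\partial(u_1^2)$, $\partial(u_1u_2)$
and $\partial(u_2^2)$ are polynomials, so are $\partial u_1$ and
$\partial u_2$. Hence $u_1\partial u_b$ is a polynomial for every $b$. If
$|b|+|2|>0$, then $u_2\partial u_b$ is a polynomial too, and so is
$\partial u_b$. Otherwise $|1|>|2|$. In that case the span of
$P\cdot Z_{2\e_2}$, which $\vp$ preserves, is cut out by the monomials
$u_1u_c$. So $u_1$ divides every $\partial(u_1u_c)$. Taking $c=2$ shows that
$u_1$ divides $\partial u_1$, and taking $c=b$ then shows that $\partial u_b$
is a polynomial. The claim follows by homogeneity.

If $u_c$ occurs in $\partial u_b$, then $|c|=|b|-1$, so $u_bu_{-c}\in T^*$. But
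$\partial(u_bu_{-c})$ then contains the monomial $u_cu_{-c}$, which is not in
$T^*$. Hence $\partial=0$.

\subsubsection{Type $G_2$}
Here $I=\{1,2\}$. Let $\vp\in\fl_{-1}$. Lemma \ref{lem:string} with $\b=\a_1$
gives $\vp Z_{\a_1}=0$. Normalize the root vectors of $3\a_1+\a_2$,
$2\a_1+\a_2$, $\a_1+\a_2$, $\a_2$ so that, in this basis,
\[
 W(t)=\exp(te_{\a_1})Z_{3\a_1+\a_2}=(1,t,t^2,t^3).
\]
Then $\vp W(t)=(\kappa t,\kappa't^2,0,0)$, where $\kappa$ and $\kappa'$ are the
only entries of $\vp$ not yet known to vanish. The root $3\a_1+\a_2$ is
admissible, and $[\p,W(t)]=\langle W(t),W'(t),Z_{\a_1}\rangle$. For $t\ne0$, no
nonzero combination of $W(t)$ and $W'(t)$ has its last two entries zero. So
\eqref{eqn:tangent} gives $\vp=0$.

\subsubsection{Type $C_2$, case (iv)}\label{sec:C2}
Here $\l=d\pi_1+\pi_2$ and $k=f=d+2$. Use the coordinates $t,s,u,z$ of
\eqref{eqn:chart}, which have weights $\a_1,\a_2,\a_1+\a_2,2\a_1+\a_2$. The
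minors have leading terms $1,s,u,z$ and $sz-u^2$, up to sign. Multiplying them
by the polynomials in $(t,u,z)$ of degree at most $d$ gives
$\frac13(d+1)(d+3)(d+5)=\dim V$ independent leading terms. Hence $F_k$ consists
of the products of $sz-u^2$ with the forms of degree $d$ in $(t,u,z)$.

By Lemma \ref{lem:string}, $\fl$ preserves the lines $\C Z_{\a_1}$ and
$\C Z_{\a_2}$. Dually, $\vp_Z$ preserves $\langle u,z\rangle$,
$\langle t,u,z\rangle$ and $\langle s,u,z\rangle$. Its only possible component
of negative degree is $z\mapsto\kappa(Z)u$, which has degree $-1$. We must show
that $\kappa(Z_{\a_1})=\kappa(Z_{\a_2})=0$.

Choose $\ell\in V^*$ with leading term $\psi=t^d(sz-u^2)$, and let $\sigma$ be
the term of degree $k+1$ in $\ell(x_y-x)$. Apply $\ell$ to \eqref{eqn:var} with
$\z=\z_Z$, subtract $\ell(Zx)$, and reduce modulo $\m^{k+1}$. The result is
that the function $\ell(\eta(Z)x)\in V^*$ vanishes to order $k$, and that
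\begin{equation}\label{eqn:C2}
 \vp_Z\psi+\partial_Z\sigma\in F_k\qquad\text{for all }Z\in T .
\end{equation}
Here $\vp_Z$ acts as a linear vector field and $\partial_Z$ as a constant one.

Let $J$ be the ideal $(u,z)$ of $\C[t,u,z]$. Both $F_k$ and $\vp_Z\psi$ lie in
the vector space $sJ+J^2$. By \eqref{eqn:C2}, so does every first derivative of
$\sigma$. Since $\deg\sigma\ge4$, it follows that $\sigma=s\sigma_1+\sigma_0$,
where $\sigma_0$ and $\sigma_1$ do not involve $s$, and
$\sigma_1=\partial_s\sigma\in J^2$. So the monomial $t^dsu$ does not occur in
$\partial_t\sigma$ or in $\partial_s\sigma$. Nor does it occur in $F_k$. Its
coefficient in $\vp_Z\psi$ is $\kappa(Z)$. Thus
$\kappa(Z_{\a_1})=\kappa(Z_{\a_2})=0$, and Proposition \ref{prop:filt} is
proved. \qed

\subsection{Rational curves and the symbol}\label{sec:symbol}

\begin{lem}\label{lem:curves}
Let $i\in I$, $r=\l_i$, $Z\in\cC_i$ and $y\in Y$. There is a curve $y(\tau)$ in
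$Y$ with $y(0)=y$ and $y'=\z_{Z(\tau)}$, where $Z(\tau)\in\g_{-1}$ and
$Z(0)=Z$, along which
\begin{equation}\label{eqn:dep}
 \hat y^{(r+1)}(0)\in\langle\hat y(0),\hat y'(0),\dots,\hat y^{(r)}(0)\rangle .
\end{equation}
If $k\ge r+2$, we may take $Z(\tau)\in\cC_i$. If the factor containing $i$ is
$\P^1$, then the curve is an arc of a rational normal curve of degree $r$.
\end{lem}

\begin{proof}
If $k=r+1$, then we are in case (i), where $\g_{-1}=T$. The curve
$[g(y)\,x_y(\exp\tau Z)]$ has the required properties.

Let $k\ge r+2$. We claim that an element $\vp\in\fl$ of nonnegative degree
satisfies $\vp W\in[\g_0,W]$ for all $W\in\cC_i$. We may assume that
$W=Z_{\a_i}$, and that $\vp$ is a weight vector with $\vp W=Z_\nu$ and
$\nu\ne\a_i$. Then $|\nu|=1$. By Lemma \ref{lem:string}, $\nu-\a_i$ is a root.
It has degree zero, and the claim follows.

By Proposition \ref{prop:filt} the claim applies to $\vp_W$, $W\in\cC_i$. So
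for $b\in G_0$ and $W=\Ad(b)Z$ there is $B(y,b)\in\g_0$, holomorphic in
$(y,b)$, with $[B,Z]=-\Ad(b^{-1})\vp_WW$. Solve the equations
$y'=\z_{\Ad(b)Z}$ and $b^{-1}b'=B$, with $b(0)=1$. Along the solution,
\[
 (gb)^{-1}(gb)'=Z+A(\tau),\qquad A(\tau)\in\fa^0,\qquad \vp_{A(\tau)}Z=0 .
\]
By Lemma \ref{lem:span}, conjugated by $G_0$, the right side preserves $V_Z$.
So $\hat y(\tau)$ stays in the fixed space $g(y)V_Z$, of dimension $r+1$.

For $j\le r$, the vector $\hat y^{(j)}(0)$ is congruent to $g(y)Z^jv$ modulo
the osculating space of order $j-1$. It is nonzero modulo that space, because
the weight $\l-j\a_i$ does not occur in $U_{j-1}(\g_-)v$. So
$\hat y(0),\dots,\hat y^{(r)}(0)$ are independent, and \eqref{eqn:dep} follows.

For a factor $\P^1$ we have $k\ge r+3$ or $r=1$. By Lemma \ref{lem:span},
$Z+A(\tau)$ then acts on $V_Z$ through $\C\oplus\fsl_2$. Hence the curve lies
in a translate of the orbit $\mathrm{SL}_2\cdot o$.
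\end{proof}

\begin{prop}\label{prop:symbol}
There is a map $\tilde g:Y\to\GL(V)$ with $\tilde gv=\hat y$, such that
$\tilde\w=\tilde g^{-1}d\tilde g$ satisfies
\begin{equation}\label{eqn:symbol}
 \tilde\w(\z_Z)\in Z+\gl(V)_{>-j}\qquad\text{for all }Z\in\g_{-j}.
\end{equation}
\end{prop}

\begin{proof}
Give $\z_Z$ weight $j$ if $Z\in\g_{-j}$. By \eqref{eqn:bracket} and Proposition
\ref{prop:filt}, $[\z_Z,\z_W]$ equals $\z_{[Z,W]}$ modulo vector fields of
smaller weight. Let $\cV^j$ be spanned by the derivatives
$\z_{Z_1}\cdots\z_{Z_l}\hat y$ of total weight at most $j$. After shrinking $Y$
these are subbundles of $Y\times V$. They exhaust $V$, since $Y$ is
nondegenerate.

The operators $\z_Z$ make $M_y=\bigoplus\cV^j_y/\cV^{j-1}_y$ a graded
$\g_-$-module of dimension $\dim V$, generated by $\hat y$. Along the curve of
Lemma \ref{lem:curves}, the class of $\hat y^{(r+1)}(0)$ in
$\cV^{r+1}/\cV^r$ is $Z^{r+1}\hat y$. By \eqref{eqn:dep} this class is zero.
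So \eqref{eqn:pres} gives a surjection $V\to M_y$, which is an isomorphism
because the dimensions agree.

Choose a basis of $V$ consisting of monomials $Z_1\cdots Z_lv$ in root vectors.
Define $\tilde g(y)$ by sending $Z_1\cdots Z_lv$ to
$\z_{Z_1}\cdots\z_{Z_l}\hat y$. This map induces the isomorphism $V\to M_y$,
and \eqref{eqn:symbol} says that the isomorphism is $\g_-$-linear.
\end{proof}

\subsection{The obstructions}\label{sec:obstr}

The reduction to cohomology in the next two paragraphs is the method of
\cite{S88,HY03,LR12,DMM}. Let $\chi$ be the $\g^\perp$-component of $\tilde\w$.
Say that $\chi$ has {\it order $\ge d$} if $\chi(\z_Z)\in\g^\perp_{\ge d-j}$
for all $Z\in\g_{-j}$. In that case let $\chi_d(Z)$ be the component of degree
$d-j$. By \eqref{eqn:symbol}, $\chi$ has order $\ge1$. If $\chi$ has order
$\ge d\ge1$, then the lowest $\g^\perp$-component of the Maurer--Cartan
equation for $\tilde\w$ is
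\[
 \chi_d([Z,W])=[Z,\chi_d(W)]-[W,\chi_d(Z)].
\]
So at each point of $Y$, $\chi_d$ is a cocycle of degree $d$.

Suppose that $\chi_d(Z)=[Z,B]$ for a map $B:Y\to\g^\perp_d$. Replacing
$\tilde g$ by $\tilde g\exp(-B)$ preserves $\tilde gv$ and \eqref{eqn:symbol},
and gives $\chi$ order $\ge d+1$. If this can be done for every $d$, then after
finitely many steps $\chi=0$. Then $\tilde g$ takes values in one coset of
$\C^*G$, and $Y$ is an open subset of a translate of $X$. So Theorem
\ref{thm:tech} follows once we prove that $\chi_d$ is always a coboundary.

We derive two linear conditions on the cocycle $c=\chi_d$ at a point $y$. Let
$i\in I$, $r=\l_i$ and $Z\in\cC_i$, and let $y(\tau)$ be the curve of Lemma
\ref{lem:curves}.

\subsubsection{The first condition}
Let $d=1$. Along the curve, $\tilde\w(y')$ is equal to
$Z(\tau)+B(\tau)+\chi_1(Z(\tau))$ modulo terms of positive degree, with
$B(\tau)\in\hat\g_0$. Write $\hat y^{(l)}=\tilde gv_l$. Then $v_0=v$ and
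$v_{l+1}=v_l'+\tilde\w(y')v_l$. By induction $v_l\in Z(\tau)^lv+V_{>-l}$, and
the component $w_l$ of $v_l$ in $V_{1-l}$ satisfies
\[
 w_{l+1}=Z(\tau)w_l+\big(B(\tau)+\chi_1(Z(\tau))\big)Z(\tau)^lv+(Z(\tau)^lv)' .
\]
By \eqref{eqn:dep}, $w_{r+1}(0)$ is a multiple of $Z^rv$. Therefore
\begin{equation}\label{eqn:cond1}
 \sum_{a+b=r}Z^a\,c(Z)\,Z^bv\ \in\
 \sum_{a+b=r}Z^a\,\hat\g_0\,Z^bv\ +\sum_{a+b=r-1}Z^a\,S_Z\,Z^bv .
\end{equation}
Here $S_Z$ is the space in which $Z'(0)$ is known to lie: $S_Z=[\g_0,Z]$ if
$k\ge r+2$, and $S_Z=\g_{-1}$ if $k=r+1$.

\subsubsection{The second condition}
Let $d\ge1$, and suppose that the factor containing $i$ is $\P^1$. Along the
curve, the $\hat\g$-component of $\tilde\w(y')$ lies in
$\C Z+\p+\C\,\mathrm{Id}$. Since $X=\P^1\times X'$, this component is the
logarithmic derivative of a path $\exp(t(\tau)Z)\,p(\tau)$, with
$p(\tau)\in\C^*P$, $p(0)=1$, $t(0)=0$ and $t'(0)=1$. Put
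$b=\tilde g(y)^{-1}\tilde g\,p^{-1}$, and regard it as a function of $t$. Then
\[
 b^{-1}b'\in Z+\gl(V)_{\ge d-1},\qquad
 b^{-1}b'(0)\equiv Z+c(Z)\bmod\gl(V)_{\ge d}.
\]
The rescaled path $b_s(t)=s^Eb(st)s^{-E}$ has logarithmic derivative
$Z+s^dc(Z)+O(s^{d+1})$. With $\gamma(t)=\exp(tZ)v$ as before, it follows that
\[
 b_s(t)v=\gamma(t)+s^dw(t)+O(s^{d+1}),\qquad w'=Zw+c(Z)\gamma .
\]
For every $s$ this is a rational normal curve of degree $r$. Such curves form
a single $\GL(V)$-orbit, so $w$ is tangent to that orbit. That is,
$w=A'\gamma+D\gamma$ for some $A'\in\gl(V)$ and some first order operator $D$
in $t$. Substituting in the equation for $w'$ gives
$(c(Z)+[Z,A'])\gamma=[\partial_t,D]\gamma$. Thus there exists $A'\in\gl(V)$
with
\begin{equation}\label{eqn:cond2}
 (c(Z)+[Z,A'])\,\gamma(t)\in\langle\gamma(t),\gamma'(t)\rangle
 \qquad\text{for all }t .
\end{equation}

\subsubsection{Vanishing}
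Let $K$ be the space of cocycles of degree $d$ that satisfy
\eqref{eqn:cond2} at each node of a factor $\P^1$ and, if $d=1$, satisfy
\eqref{eqn:cond1} at each other node of $I$, in both cases for all
$Z\in\cC_i$. It is a $G_0$-module, and it contains $\chi_d$. It also contains
the coboundaries. This is clear for \eqref{eqn:cond2}. For \eqref{eqn:cond1},
note that if $B$ has positive degree, then
\begin{equation}\label{eqn:telescope}
 \sum_{a+b=r}Z^a[Z,B]Z^bv=Z^{r+1}Bv-BZ^{r+1}v=0 .
\end{equation}
If $K$ contains anything else, then it contains a cocycle $c$ of the form
\eqref{eqn:kostant}. Put $Z=Z_{\a_i}$ and $A=c(Z)$.

Suppose that the factor containing $i$ is not $\P^1$. By Lemma \ref{lem:coh},
$d=1$, and the left side of \eqref{eqn:cond1} is a nonzero vector of weight
$\l-r\a_i-s_i\mu$. The weights on the right side are $\l-r\a_i+\kappa$, where
$\kappa$ is zero or a root. If $k=r+1$ we may also have $\kappa=\a_i-\nu$ with
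$\nu\in\Phi$; but then we are in case (i), and the factor is a projective
space. Each possibility contradicts Lemma \ref{lem:coh}(b).

Suppose that the factor is $\P^1$. Write $\mu=j\a_i+\mu'$, where $\mu'$ is a
weight of the other factors, so that $A$ has weight $j\a_i-\mu'$. Taking weight
components in \eqref{eqn:cond2}, we may assume that $A'$ has weight
$(j+1)\a_i-\mu'$, and hence degree $d$. The operator $A+[Z,A']$ preserves
$V_Z$.

If $\mu'\ne0$, then this operator kills $V_Z$ for reasons of weight. By
\eqref{eqn:telescope} we get $\sum Z^aAZ^bv=0$, contrary to Lemma
\ref{lem:coh}(a).

If $\mu'=0$, then $A$ is a multiple of $e_{\a_i}^{\,j}$, with $2\le j\le r$
because $A\in\g^\perp$. The restriction of $A+[Z,A']$ to $V_Z$ is tangent to
the rational normal curve, so it lies in $\C\oplus\fsl_2$. As it has weight
$j\a_i$, it is zero. Then the nonzero highest weight vector $e_{\a_i}^{\,j}$ of
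the $\fsl_2$-module $\gl(V_Z)$ lies in the image of $\mathrm{ad}\,Z$, which is
impossible.

So $K$ consists of coboundaries, and Theorem \ref{thm:tech} is proved. \qed

\subsection{Completion of the proofs}\label{sec:end}

Theorem \ref{thm:nondeg} is case (ii) of Theorem \ref{thm:tech}, together with
case (iii) and Lemma \ref{lem:fh}(c).

For Theorem \ref{thm:main}, let $k$ be the asserted value of $\rho(X)$. We saw
in \S\ref{sec:order} that $\rho(X)\ge k$. Let $Y$ agree with $X$ to order $k$.
Since $k\ge f$, the variety $Y$ is nondegenerate. The condition on the factors
$v_a(\P^1)$ holds by the choice of $k$. It remains to check that one of
(i)--(iv) holds.

\smallskip
{\it $X$ is Hermitian symmetric.} We have $f_i=1$ for projective spaces and
$f_i\ge2$ otherwise. So $f\ge\l_i+1$ unless $X=v_d(\P^n)$, in which case
$k\ge d+1$. At a quadric factor, $f\ge\l_i+2$ unless $X$ is a quadric
hypersurface. At a factor $\P^1$ with $\l_i=1$, we have $f\ge3$ unless
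$X=\Seg(\P^1\times\P^n)$. In these last two exceptions $k=3$. Thus (i) holds.

\smallskip
{\it $X$ is not Hermitian symmetric, and has several factors.} By additivity
and Lemma \ref{lem:fh}(a), $f\ge h+2$ and (ii) holds, unless $X$ is the product
of a linearly embedded projective space and a factor $X_1$ with $f(X_1)=h$. In
that case $k\ge h+1\ge3$, the factor $X_1$ has depth two, and there is no short
summand. So (iii) holds, by Lemma \ref{lem:fh}(c).

\smallskip
{\it $X$ is not Hermitian symmetric, and $G$ is simple.} If there is a short
summand, then Lemma \ref{lem:fh}(b) applies. In the cases \eqref{eqn:list1} we
have $k=f+1=h+2$, and in the cases \eqref{eqn:list2} we have $k=h+1$. So (ii)
or (iv) holds.

If there is no short summand, then (iii) holds as soon as $k\ge h+1$. Otherwise
$k=f=h$. By Lemma \ref{lem:fh}(a), either $\l=d\theta$ or
$\l=a\pi_1+b\pi_n$. Since $X$ is not in the list of Theorem \ref{thm:main}(a),
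we have $d\ge2$, respectively $a,b\ge2$. The long roots of degree one have
level $d\le2d-2=k-2$, respectively level $a$ or $b$, which is at most
$a+b-2=k-2$. So (iii) holds again. \qed

\section{Concluding remarks}\label{sec:conclusions}

The argument of \S\S\ref{sec:frames}--\ref{sec:proof} is local. So the upper
bounds also hold for germs of complex submanifolds, with the conclusion that
the germ lies in a translate of $X$.

We have not determined the least order that characterizes $X$ among
nondegenerate varieties. Theorem \ref{thm:nondeg} bounds it above, and
\S\ref{sec:euler} shows that it is at least three unless $X$ is Hermitian
symmetric. The bound $h+2$ is attained by $(C_n,d\pi_1+\pi_2)$, $n\ge3$, and
the bound $h+1$ by $(A_n,d\pi_1+\pi_n)$. For complete flag varieties, however,
there seems to be room for improvement, since much of the filtration of the
tangent bundle can be recovered by taking brackets. How does this order grow
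with $n$ for the variety of complete flags in $\C^n$, in its minimal embedding?

\end{document}
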